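# The Dispersion of Lossy Compression for Markov and Hidden Markov Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** For independent data, the least number of bits needed to reproduce a block to within a given distortion has a Gaussian second order expansion, whose variance is called the dispersion. For data with memory, such an expansion has been available only when the rate–distortion problem has an explicit solution. We prove it for every irreducible aperiodic finite Markov source, for every hidden Markov source driven by such a chain, and more generally for stationary sources with summable ψ-mixing coefficients. The result holds for bounded distortion measures at every nontrivial distortion level. We also show that the rate–distortion function of such a source is continuously differentiable, and we obtain the corresponding limit theorem for variable length codes. The probability of a distortion ball can be read as an approximate Bayesian computation (ABC) likelihood, and hence as the exact likelihood of a perturbed model.

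## 1. Introduction

Lossy compression underlies the storage and transmission of speech, images and scientific data. A block $X_1,\dots,X_n$ is replaced by a word $y$ from a codebook, and the error is measured by $\sum_k\rho(X_k,y_k)$ for a given distortion measure $\rho$. Let $M^*(n,D,\epsilon)$ be the size of the smallest codebook for which this error exceeds $nD$ with probability at most $\epsilon$. Shannon's theory gives $\log M^*=nR(D)+o(n)$, where $R$ is the rate–distortion function.

At moderate block lengths the next term matters. For independent and identically distributed data, Ingber and Kochman (2011) and Kostina and Verdú (2012) proved that

$$
\log M^*(n,D,\epsilon)=nR(D)+\sqrt{nV(D)}\,\Phi^{-1}(1-\epsilon)+o(\sqrt n), \tag{1}
$$

where $\Phi$ is the standard normal distribution function. The constant $V(D)$ is the *dispersion*. The variable length counterpart of (1) is due to Kontoyiannis (2000).

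Less is known when the data have memory. Gaussian sources under squared error can be reduced to independent components; see Tian and Kostina (2019) and Tasci and Kostina (2026). The bounds of Kostina (2017) apply when the Shannon lower bound is tight or nearly so. Yang and Zhang (1999) and Dembo and Kontoyiannis (2002) give second order results for dependent data and memoryless codebooks, but such codebooks are in general suboptimal at first order. Kontoyiannis and Zhang (2002) reduce the coding of an arbitrary source to an optimised ball probability, without determining its fluctuations in the presence of memory.

The difficulty is that the optimal reproduction law is unknown. Even for the symmetric two state Markov chain with Hamming distortion, no formula for $R(D)$ is known above a small threshold (Gray, 1970; Berger, 1977). To our knowledge it has remained open whether (1) holds for this source, and for finite Markov sources in general.

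The problem has a connection with statistics. The performance of a random codebook with law $Q$ is governed by

$$
Q\big(B_n(x)\big),\qquad B_n(x)=\Big\{y:\ \sum_{k=1}^n\rho(x_k,y_k)\le nD\Big\}.
$$

This is an ABC likelihood of the data $x$ under the model $Q$. Dean, Singh, Jasra and Peters (2011) analysed such likelihoods for hidden Markov models by observing that they, and their kernel smoothed versions, are exact likelihoods of a perturbed model; see also Wilkinson (2013). When the perturbed model is matched to the law of the data, ordinary likelihood theory applies. They then measured the effect of the perturbation using hybrid sequences, which are clean on one side of a time index and noisy on the other. Both ideas have analogues in our proof of (1).

### 1.1. Contribution and Structure

We maximise a smoothed ABC likelihood over all models $Q$. The resulting perturbed model reproduces the source exactly, so its likelihood satisfies the usual likelihood ratio inequalities. These imply that the log-likelihood is additive over adjacent blocks, up to an error with exponential tails that does not grow with the block lengths. A central limit theorem follows without any knowledge of the maximiser.

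Two further steps lead to (1). Firstly, a corner of $R$ could make the limit non-Gaussian, and we prove that corners do not occur. Secondly, the smoothing kernel has to be replaced by the ball. We do this with hybrid codewords whose noise level changes at one time index.

Some ingredients are classical. The optimality condition in Lemma 1 appears in Berger (1971) and Csiszár (1974), and for mixture likelihoods in Lindsay (1983). Its use in pointwise converse bounds goes back to Kieffer (1991) and Kontoyiannis (2000). Additivity in expectation is the bound of Wyner and Ziv (1971). The likelihood reading of ball probabilities was proposed by Harrison and Kontoyiannis (2002).

Section 2 fixes the notation and assumptions. Section 3 studies the smoothed likelihood, and Section 4 proves the coding theorems. Section 5 treats the binary Markov source and Section 6 summarises. Auxiliary results and the longer proofs are in the two appendices.

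## 2. Notation and Assumptions

### 2.1. Notation

The source $X=(X_k)_{k\in\mathbb Z}$ is stationary with law $P$ and takes values in a standard Borel space $\mathcal X$. The reproduction alphabet is $\mathcal Y$. An interval is a finite set of consecutive integers, and for an interval $I$ we write $\rho_I(x,y)=\sum_{k\in I}\rho(x_k,y_k)$. Logarithms are natural, and sd denotes standard deviation. Constants $C$ may change from line to line but never depend on $n$ or on an interval. Put

$$
D_{\min}=\mathbb E\min_y\rho(X_0,y),\qquad D_{\max}=\min_y\mathbb E\rho(X_0,y).
$$

The rate–distortion function is $R(D)=\lim R_n(D)/n$. Here $R_n(D)$ is the infimum of the mutual information between $X_{1:n}$ and $Y_{1:n}$ subject to $\mathbb E\rho_{[1,n]}(X,Y)\le nD$. Below $D_{\min}$ no code meets the constraint with high probability, and above $D_{\max}$ one word suffices.

For $r\ge1$ let $\psi(r)$ be the supremum of $|P(E\cap E')/(P(E)P(E'))-1|$ over non-null events $E\in\sigma(X_k:k\le0)$ and $E'\in\sigma(X_k:k\ge r)$.

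### 2.2. Particular Assumptions

The following are in force throughout.

**(A1)** $\mathcal Y$ is a compact metric space, and $\rho:\mathcal X\times\mathcal Y\to[0,1]$ is measurable in $x$ and continuous in $y$.

**(A2)** $\sum_{r\ge1}\psi(r)<\infty$.

**Remark 1.** After rescaling, (A1) covers every real valued nonnegative distortion measure on finite alphabets. Suppose that $X$ is a stationary Markov chain, or a hidden Markov process with arbitrary emission laws. Then $\psi(r)\le\|q_r-1\|_\infty$, where $q_r$ is the $r$-step transition density of the underlying chain with respect to its stationary law. Hence (A2) holds for every irreducible aperiodic finite chain. It also holds when the transition density is bounded above and away from zero.

Write $C_0=1+\psi(1)$ and $A=1+2\sum_r\psi(r)$. The joint law of $(X_k)_{k\le0}$ and $(X_k)_{k\ge r}$ lies between $1-\psi(r)$ and $1+\psi(r)$ times the product of its marginals. Functions $f,g$ of these two halves therefore satisfy $|\mathrm{Cov}(f,g)|\le\psi(r)\,\mathrm{sd}(f)\,\mathrm{sd}(g)$. Consequently, if $f_1,\dots,f_k$ depend on $X$ through disjoint intervals, then

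$$
\mathbb E\prod_b f_b\le C_0^{k-1}\prod_b\mathbb Ef_b\quad\text{when all }f_b\ge0, \tag{2}
$$

$$
\mathrm{Var}\sum_bf_b\le A\sum_b\mathrm{Var}f_b. \tag{3}
$$

## 3. The Smoothed ABC Likelihood of a Source

### 3.1. Fitting Procedure

For $\lambda\ge0$ and a probability measure $Q$ on $\mathcal Y^I$, define

$$
L_Q^\lambda(x)=\int e^{-\lambda\rho_I(x,y)}\,Q(dy).
$$

This is a smoothed ABC likelihood with bandwidth $1/\lambda$. We call $\lambda$ the *slope*.

**Procedure 1 (Population ABC MLE).** *Given $I$ and $\lambda$, choose $Q_I^\lambda$ to maximise $\mathbb E\log L_Q^\lambda(X)$ over all $Q$. Write $L_I^\lambda$ for its likelihood and put $\xi_I^\lambda=-\log L_I^\lambda(X)$.*

A maximiser exists by (A1) and weak compactness. By strict concavity, $\xi_I^\lambda$ is almost surely unique. We choose the maximisers consistently under translation, set $L_\emptyset^\lambda=1$, and write

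$$
\xi_n^\lambda=\xi_{[1,n]}^\lambda,\qquad F_n(\lambda)=\mathbb E\xi_n^\lambda .
$$

Note that $0\le\xi_I^\lambda\le\lambda|I|$. The function $F_n$ is concave, being an infimum of concave functions. For $D>D_{\min}$ it satisfies the standard identity $R_n(D)=\sup_{\lambda\ge0}\{F_n(\lambda)-\lambda nD\}$ (Berger, 1971; Csiszár, 1974).

**Lemma 1.** *For every $y\in\mathcal Y^I$,*

$$
\mathbb E\big[e^{-\lambda\rho_I(X,y)}/L_I^\lambda(X)\big]\le1. \tag{4}
$$

*Hence $\mathbb E[L_Q^\lambda/L_I^\lambda]\le1$ for every $Q$.*

*Proof.* The objective has a nonpositive derivative at $t=0$ along $(1-t)Q_I^\lambda+t\delta_y$. Differentiation under the expectation is allowed because $L_I^\lambda\ge e^{-\lambda|I|}$. This gives (4), and the last claim follows by integrating over $Q$. ∎

Now define the joint law

$$
\pi_I^\lambda(dx,dy)=\frac{e^{-\lambda\rho_I(x,y)}}{L_I^\lambda(x)}\,P(dx)\,Q_I^\lambda(dy).
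$$

Its first marginal is $P$. By (4) its second marginal is at most $Q_I^\lambda$, and so equals $Q_I^\lambda$. Thus the source is *exactly* the model $Q_I^\lambda$ perturbed by the noise kernel in (4). Noisy ABC obtains such a match by adding noise to the data. Here it is obtained by fitting the model.

### 3.2. Theoretical Results

The match allows us to compare likelihoods fitted on different intervals.

**Lemma 2.** *Let $I$ be split into consecutive intervals $I_1,\dots,I_k$, and put $\Delta=\sum_b\xi_{I_b}^\lambda-\xi_I^\lambda$. Then*

$$
\mathbb Ee^{-\Delta}\le1,\qquad \mathbb Ee^{\Delta}\le C_0^{k-1}. \tag{5}
$$

*Moreover, for all $\lambda,\lambda'\ge0$,*

$$
\mathbb E\exp\big|\xi_I^\lambda-\xi_I^{\lambda'}\big|\le2e^{|\lambda-\lambda'||I|}. \tag{6}
$$

*Proof.* We have $e^{-\Delta}=L_Q^\lambda/L_I^\lambda$ for $Q=\bigotimes_bQ_{I_b}^\lambda$, so the first bound follows from Lemma 1. By (2) and (4),

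$$
\mathbb Ee^\Delta=\int\mathbb E\prod_b\frac{e^{-\lambda\rho_{I_b}(X,y)}}{L_{I_b}^\lambda(X)}\,Q_I^\lambda(dy)\le C_0^{k-1}.
$$

For $Q=Q_I^{\lambda'}$ we have $L_Q^\lambda\ge e^{-|\lambda-\lambda'||I|}L_I^{\lambda'}$. Lemma 1 then gives $\mathbb E\exp(\xi_I^\lambda-\xi_I^{\lambda'})\le e^{|\lambda-\lambda'||I|}$, and (6) follows by symmetry. ∎

By (5) and Jensen's inequality, $F_n$ is subadditive in $n$ and $F_n-\log C_0$ is superadditive. Hence $F=\lim F_n/n$ exists, is concave and Lipschitz, and satisfies

$$
nF(\lambda)\le F_n(\lambda)\le nF(\lambda)+\log C_0,\qquad R(D)=\sup_{\lambda\ge0}\{F(\lambda)-\lambda D\}. \tag{7}
$$

The next lemma describes what the perturbed model on a long interval looks like inside a window.

**Lemma 3.** *Let $I\subset J$ be intervals and let $(X,Y)\sim\pi_J^\lambda$. For $\lambda'\ge0$ put*

$$
G=\xi_I^{\lambda'}-\xi_I^\lambda-(\lambda'-\lambda)\rho_I(X,Y).
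$$

*With $m(x,t)=Q_J^\lambda\{y:\rho_I(x,y)\le t\}$, put*

$$
G'=\lambda\rho_I(X,Y)-\xi_I^\lambda-\log m\big(X,\lceil\rho_I(X,Y)\rceil\big).
$$

*Then $\mathbb Ee^{G/2}\le C_0$ and $\mathbb Ee^{G'/2}\le C_0(|I|+1)^{1/2}$.*

*Proof.* Split $J$ into $I_-,I,I_+$, and let $\Delta$ be the corresponding quantity in Lemma 2. For a nonnegative function $h(x_I,y)$, the definition of $\pi_J^\lambda$ gives

$$
\mathbb E[he^\Delta]=\int\mathbb E\left[\frac{e^{-\lambda\rho_{I_-}}}{L_{I_-}^\lambda}\cdot\frac{h\,e^{-\lambda\rho_I}}{L_I^\lambda}\cdot\frac{e^{-\lambda\rho_{I_+}}}{L_{I_+}^\lambda}\right]Q_J^\lambda(dy).
$$

We apply (2), then (4) on $I_\pm$, and then the Cauchy–Schwarz inequality with $\mathbb Ee^{-\Delta}\le1$. The result is

$$
\big(\mathbb Eh^{1/2}\big)^2\le C_0^2\iint\frac{h\,e^{-\lambda\rho_I}}{L_I^\lambda}\,dP\,dQ_J^\lambda .
$$

For $h=e^G$ the integrand is $e^{-\lambda'\rho_I}/L_I^{\lambda'}$, and the integral is at most one by (4). For $h=e^{G'}$ the integrand is $1/m(x,\lceil\rho_I\rceil)$. Each of the $|I|+1$ possible values of $\lceil\rho_I\rceil$ contributes at most one to the integral over $y$. ∎

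Our first theorem shows that $\xi_n^\lambda$ behaves like a sum of weakly dependent terms.

**Theorem 1.** *For every $\lambda>0$ there is $V_\lambda\in[0,\infty)$ such that:*

1. $|n^{-1}\mathrm{Var}\,\xi_n^\lambda-V_\lambda|\le Cn^{-1/2}$.
2. $n^{-1/2}(\xi_n^\lambda-nF(\lambda))$ *converges in distribution to* $N(0,V_\lambda)$.
3. *If $|\lambda-\lambda'|\le1$, then* $\mathrm{sd}(\xi_n^\lambda-\xi_n^{\lambda'})\le C\{1+(n|\lambda-\lambda'|)^{1/2}\}$, *with $C$ depending only on $\psi$.*

*Proof.* By (5), the error made in splitting an interval in two is bounded in $L^2$ by a constant depending only on $C_0$. Lemma 7 in Appendix A therefore applies to the families $\xi_I^\lambda$ and $\xi_I^\lambda-\xi_I^{\lambda'}$. Splitting $[1,n]$ into single points and using (3) gives $\mathrm{sd}(\xi_n^\lambda)\le C\sqrt n$.

For part 3, let $s=|\lambda-\lambda'|>0$. Split $[1,n]$ into at most $ns+1$ intervals of length at most $\lceil1/s\rceil$. On each of them $\xi_I^\lambda-\xi_I^{\lambda'}$ is bounded in $L^2$ by (6). Lemma 7 and (3) give the claim.

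We now drop the superscript. Fix $m$ and let $\beta_b=\xi_{[(b-1)m+1,bm]}-F_m$. This sequence is bounded and stationary, with summable strong mixing coefficients. For such a sequence, $k^{-1}\mathrm{Var}\sum_{b\le k}\beta_b$ converges to some $\sigma_m^2\ge0$, and $k^{-1/2}\sum_{b\le k}\beta_b$ converges in law to $N(0,\sigma_m^2)$ (Ibragimov and Linnik, 1971, Theorem 18.5.4). By Lemma 7,

$$
\limsup_{n\to\infty}\,n^{-1/2}\Big\|\xi_n-F_n-\sum_{b\le n/m}\beta_b\Big\|_2\le Cm^{-1/2}.
$$

Letting $m\to\infty$ shows that $n^{-1}\mathrm{Var}\,\xi_n$ has a limit $V_\lambda=\lim\sigma_m^2/m$. Together with (7), it also proves part 2.

For part 1, write $\xi_n$ as the sum over $2^i\le n$ of $\xi_{[2^i,n]}-\xi_{[2^{i+1},n]}$. The $i$th term depends only on $(X_k)_{k\ge2^i}$. By (5) and the bound on $\mathrm{sd}(\xi_n)$, its standard deviation is at most $C2^{i/2}$. Hence

$$
|\mathrm{Cov}(\xi_{[1-n,0]},\xi_n)|\le C\sqrt n\sum_i2^{i/2}\psi(2^i)\le C\sqrt n .
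$$

Using (5) once more, $|\mathrm{Var}\,\xi_{2n}-2\mathrm{Var}\,\xi_n|\le C\sqrt n$. Dividing by $2n$ and summing over successive doublings proves part 1. ∎

The second theorem shows that each distortion level has a single slope. For finite memoryless sources this is classical (Gallager, 1968).

**Theorem 2.** *For $D\in(D_{\min},D_{\max})$, the function $\lambda\mapsto F(\lambda)-\lambda D$ has a unique maximiser $\lambda(D)$, and $\lambda(D)>0$. Consequently $R$ is continuously differentiable on this interval, with $R'(D)=-\lambda(D)$.*

The main step is the following lemma, which is proved in Appendix B.

**Lemma 4.** *If $F$ is affine with gradient $D$ on a nondegenerate interval, then $D\ge D_{\max}$.*

*Proof of Theorem 2.* Take $D'\in(D_{\min},D)$. By (A1) there are $y_1,\dots,y_N$ with $\mathbb E\min_i\rho(X_0,y_i)\le D'$. The uniform law on these points gives $F(\lambda)\le F_1(\lambda)\le\lambda D'+\log N$. Thus $F(\lambda)-\lambda D\to-\infty$ as $\lambda\to\infty$, and a maximiser exists.

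Next take $D''\in(D,D_{\max})$, and choose $K$ with $K(D''-D)>\log(2C_0)$. Put $\lambda=K/m$. By (3) and Chebyshev's inequality, for large $m$ and all $y$,

$$
\mathbb Ee^{-\lambda\rho_{[1,m]}(X,y)}\le e^{-KD''}+\frac{A}{m(D_{\max}-D'')^2}\le2e^{-KD''}.
$$

Jensen's inequality gives $F_m(\lambda)\ge KD''-\log2$. By (7), $F(\lambda)-\lambda D>0=F(0)$, so zero is not a maximiser.

Two distinct maximisers would make $F$ affine with gradient $D$ between them, which Lemma 4 excludes. Finally, the subgradients of the convex function $R$ at $D$ are the negatives of the maximisers. ∎

## 4. Lossy Coding

### 4.1. Coding Procedure

Fix $D\in(D_{\min},D_{\max})$ and put

$$
\lambda^*=\lambda(D),\qquad V(D)=V_{\lambda^*},\qquad j_n^\lambda=\xi_n^\lambda-\lambda nD,\qquad j_n=j_n^{\lambda^*}.
$$

By Theorem 1 and (7), $n^{-1/2}(j_n-nR(D))$ converges in law to $N(0,V(D))$.

A word drawn from the perturbed model need not have distortion close to $nD$. We therefore vary the slope over a fine grid, and interpolate between neighbouring slopes by switching from one to the other at a chosen time. With $\eta_0=\min(1,\lambda^*/2)$, let

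$$
\Lambda_n=\{\lambda^*+k/n:\ k\in\mathbb Z,\ |k|\le n\eta_0\},\qquad J_n=\max_{\lambda\in\Lambda_n}j_n^\lambda .
$$

**Procedure 2 (Hybrid codewords).** *Choose uniformly a pair $\lambda,\lambda+1/n$ in $\Lambda_n$ and a time $r\in\{0,\dots,n\}$. Draw $Y\sim Q_{[1,n]}^\lambda$ and, independently, $Y'\sim Q_{[1,n]}^{\lambda+1/n}$. Output the word $(Y_{1:r},Y'_{r+1:n})$.*

We denote the law of the output by $\bar Q_n$.

### 4.2. Theoretical Results

Our main result is the following.

**Theorem 3.** *Assume (A1) and (A2). For every $D\in(D_{\min},D_{\max})$ and $\epsilon\in(0,1)$,*

$$
\log M^*(n,D,\epsilon)=nR(D)+\sqrt{nV(D)}\,\Phi^{-1}(1-\epsilon)+o(\sqrt n).
$$

The proof rests on two lemmas, both established in Appendix B.

**Lemma 5.** *For large $n$, $\;P\big(-\log\bar Q_n(B_n(X))>J_n+C\log n\big)\le C/n$.*

**Lemma 6.** *$n^{-1/2}(J_n-j_n)\to0$ in probability.*

*Proof of Theorem 3.* Let $\mathcal C\subset\mathcal Y^n$ be countable, with lengths $\ell(y)$ satisfying Kraft's inequality $\sum_{y\in\mathcal C}e^{-\ell(y)}\le1$. Let $\ell_n(x)$ be the least length of a word in $\mathcal C\cap B_n(x)$, with $\ell_n(x)=\infty$ if there is none. For every $\lambda$, (4) gives

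$$
\mathbb Ee^{j_n^\lambda-\ell_n(X)}\le\sum_{y\in\mathcal C}e^{-\ell(y)}\,\mathbb E\frac{e^{-\lambda\rho_{[1,n]}(X,y)}}{L_{[1,n]}^\lambda(X)}\le1. \tag{8}
$$

Let $\epsilon^*(M)$ be the infimum of the failure probabilities of codebooks with $M$ words. Take $\ell\equiv\log M$ in (8) and apply Markov's inequality for each $\lambda\in\Lambda_n$. This gives the lower bound in

$$
P(J_n\ge\log M+C\log n)-\frac Cn\ \le\ \epsilon^*(M)\ \le\ P(J_n>\log M-C\log n)+\frac Cn . \tag{9}
$$

For the upper bound, draw $M$ words independently from $\bar Q_n$. If $M\bar Q_n(B_n(x))\ge n$, they all miss $B_n(x)$ with probability at most $e^{-n}$. Lemma 5 then completes the proof of (9).

By Lemma 6, $n^{-1/2}(J_n-nR(D))$ converges in law to $N(0,V(D))$. Take $M=\lceil\exp(nR(D)+a\sqrt n)\rceil$ in (9). For large $n$ we find that $\epsilon^*(M)>\epsilon$ if $a<\sqrt{V(D)}\,\Phi^{-1}(1-\epsilon)$, and that $\epsilon^*(M)<\epsilon$ if the reverse strict inequality holds. This argument includes the case $V(D)=0$. ∎

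**Remark 2.** Let $\lambda_n$ maximise $F_n(\lambda)-\lambda nD$. Then $j_n^{\lambda_n}$ is the $D$-tilted information of the block $X_{1:n}$ in the sense of Kostina and Verdú (2012). By (7) and Theorem 2, $\lambda_n\to\lambda^*$. Part 3 of Theorem 1 therefore gives

$$
V(D)=\lim_{n\to\infty}n^{-1}\mathrm{Var}\,j_n^{\lambda_n}.
$$

The same estimate shows that $V$ is continuous on $(D_{\min},D_{\max})$. For independent data $C_0=1$, so $\Delta=0$ in Lemma 2 and we recover the known dispersion.

The same constant governs variable length codes.

**Theorem 4.** *Every variable length code satisfies $P(\ell_n(X)\le j_n-\gamma)\le e^{-\gamma}$ for all $\gamma>0$. There are codes for which $n^{-1/2}(\ell_n(X)-j_n)\to0$ in probability, and hence*

$$
n^{-1/2}\big(\ell_n(X)-nR(D)\big)\to N(0,V(D))\quad\text{in distribution}.
$$

*If $\min_y\rho(x,y)<D$ for every $x$, these codes can be chosen to meet the distortion constraint for every input.*

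*Proof.* The first claim follows from (8). For each $k\le n^2$, draw $\lceil e^k\rceil$ words from $\bar Q_n$ and give them length $k+\log(4n^2)$. This uses at most half of the Kraft sum. Spread the other half over a countable dense subset of $\mathcal Y^n$, which ensures the last claim.

Put $k=\lceil\log n-\log\bar Q_n(B_n(X))\rceil$. By Lemmas 5 and 6 there is a sequence $\delta_n\to0$ such that $k\le j_n+\delta_n\sqrt n\le n^2$ with probability tending to one. On this event the $k$th list meets $B_n(X)$ with conditional probability at least $1-e^{-n}$. Fix a realisation of the lists that does at least as well as the average, and combine the resulting upper bound on $\ell_n$ with the first claim. ∎

## 5. Example

Let $X$ be the stationary chain on $\{0,1\}$ that changes state with probability $q\in(0,1/2)$, and let $\rho$ be the Hamming distortion. Then $D_{\min}=0$, $D_{\max}=1/2$ and $\psi(r)=(1-2q)^r$.

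Put $\lambda=\log((1-D)/D)$. Then $L_Q^\lambda/(1+e^{-\lambda})^n$ is the law of a sample from $Q$ whose letters are flipped independently with probability $D$. Gray (1970) showed that the source itself has this form when

$$
D\le D_c=\tfrac12\Big(1-\sqrt{1-q^2/(1-q)^2}\Big).
$$

In this range $\xi_n^\lambda=-\log P(X_{1:n})-n\log(1+e^{-\lambda})$. With $h$ the binary entropy, it follows that

$$
R(D)=h(q)-h(D),\qquad V(D)=q(1-q)\log^2\frac{1-q}{q}.
$$

For $q=0.1$ this covers only $D\le0.0031$, approximately.

Theorems 2–4 apply to every $D\in(0,1/2)$. Above $D_c$, Procedure 1 on a block of length $m$ is a finite concave maximisation. At a given slope its solution determines $F(\lambda)$ to within $m^{-1}\log(2-2q)$ by (7), and $V_\lambda$ to within $O(m^{-1/2})$ by Theorem 1.

## 6. Summary

We have proved the Gaussian second order expansion for lossy compression of Markov, hidden Markov and summably ψ-mixing sources, at every distortion level strictly between $D_{\min}$ and $D_{\max}$. The dispersion is the variance rate of an optimised ABC log-likelihood. The proof needs no description of the optimal reproduction law, only the fact that its perturbed version equals the source.

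Some questions are not answered here. The bounds (9) locate the coding limit to within $O(\log n)$ in terms of $J_n$, but our Gaussian approximation has only an $o(\sqrt n)$ remainder. As with $R(D)$, we have no closed form for $V(D)$ in general, and we do not characterise when it vanishes. Unbounded distortion measures are not covered.

## Appendix A: Auxiliary Results

The first lemma shows that centred splitting errors accumulate like the square root of their number.

**Lemma 7.** *For each interval $I$ let $\zeta_I$ be a square integrable function of $X_I$. Suppose that $\|\zeta_I+\zeta_{I'}-\zeta_{I\cup I'}\|_2\le c$ whenever $I$ and $I'$ are adjacent. If $I$ is split into consecutive intervals $I_1,\dots,I_k$, then*

$$
\mathrm{sd}\Big(\zeta_I-\sum_b\zeta_{I_b}\Big)\le4c\sqrt{Ak}.
$$

*Proof.* Merge neighbouring intervals in pairs, leaving at most one unpaired, and repeat until only $I$ remains. Round $i\ge1$ contains at most $k2^{1-i}$ mergers, and their errors depend on disjoint intervals. By (3), the sum of these errors has standard deviation at most $c(Ak2^{1-i})^{1/2}$. Now sum over $i$. ∎

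The second is a form of a well known criterion for coboundaries; see Schmidt (1977).

**Lemma 8.** *Let $S$ preserve a probability measure, and suppose that the sums $\Sigma_m=\sum_{k=0}^{m-1}f\circ S^k$ are bounded in $L^1$. Then $f=u\circ S-u$ almost surely for some measurable $u$.*

*Proof.* The functions $u_N=-N^{-1}\sum_{m=1}^N\Sigma_m$ are bounded in $L^1$, and

$$
u_N\circ S-u_N=f-N^{-1}\Sigma_N\circ S\to f\quad\text{in }L^1.
$$

By the theorem of Komlós (1967), every $L^1$ bounded sequence has a subsequence whose Cesàro means converge almost surely to an integrable function. Take $u$ to be such a limit for $(u_N)$. ∎

## Appendix B: Proofs of Lemmas 4, 5 and 6

*Proof of Lemma 4.* Let $F$ be affine with gradient $D$ on $[\lambda-\delta,\lambda+\delta]$, where $\lambda>\delta>0$.

*Step 1: the distortion is almost a function of the source.* Let $I\subset J$ and $(X,Y)\sim\pi_J^\lambda$. Put

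$$
G_\pm=\xi_I^{\lambda\pm\delta}-\xi_I^\lambda\mp\delta\rho_I(X,Y).
$$

By Lemma 3, the positive parts of $G_+$ and $G_-$ have expectation at most $2C_0$. By (7) and affinity, $\mathbb E(G_++G_-)\ge-2\log C_0$. Hence $\mathbb EG_+\ge-C$, and so $\mathbb E|G_+|\le C$. Writing $w_I(X)=\xi_I^{\lambda+\delta}-\xi_I^\lambda$, we have

$$
\mathbb E\big|w_I(X)-\delta\rho_I(X,Y)\big|\le C,\qquad \big|\mathbb Ew_I-\delta D|I|\big|\le\log C_0, \tag{10}
$$

uniformly in $I$ and $J$.

*Step 2: a stationary limit.* Define a kernel $\kappa_n(dy\mid x)$ on $\mathcal Y^{\mathbb Z}$ as follows. Choose $J$ uniformly among the intervals of length $n$ that contain $0$. Draw $Y_J$ with law $e^{-\lambda\rho_J(x,y)}Q_J^\lambda(dy)/L_J^\lambda(x)$, and set all other coordinates equal to a fixed letter.

Such kernels form a weak-\* compact subset of the dual of the separable space $L^1(P;C(\mathcal Y^{\mathbb Z}))$. So there is a kernel $\kappa$ such that, along a subsequence,

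$$
\iint a\,d\kappa_n\,dP\to\iint a\,d\kappa\,dP
$$

for every bounded $a(x,y)$ that is measurable in $x$ and continuous in $y$. Shifting $P\otimes\kappa_n$ changes it by at most $2/n$ in total variation, so $P\otimes\kappa$ is stationary. A fixed interval $I$ lies in $J$ with probability tending to one, so (10) holds under $P\otimes\kappa$ for every $I$. In particular $\mathbb E\rho(X_0,Y_0)=D$ under this law.

Fix an interval $W$. Let $\tilde X$ agree with $X$ off $W$, and be a conditionally independent copy of $X$ given $X_{W^c}$. The pair $(X,\tilde X)$ is exchangeable. With $K=e^{2\lambda|W|}$, the formula for $\kappa_n$ gives $\kappa_n(\cdot\mid\tilde X)\le K\kappa_n(\cdot\mid X)$.

Integrate this inequality against a nonnegative continuous function of $y$, multiply by a bounded nonnegative function of $(X,\tilde X)$, and take expectations. Both sides converge along the subsequence, as one sees by conditioning on $\tilde X$ and on $X$ respectively. Using a countable dense family of continuous functions and exchangeability, we obtain

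$$
K^{-1}\kappa(\cdot\mid X)\le\kappa(\cdot\mid\tilde X)\le K\kappa(\cdot\mid X)\quad\text{almost surely}. \tag{11}
$$

*Step 3: resampling does not change the mean distortion.* We adapt an argument from Livšic's (1972) theory of cocycles. Given $(X,\tilde X)$, draw $Y$ and $Y'$ independently from $\kappa(\cdot\mid X)$. The process $\omega=(X,Y,Y')$ is stationary under the shift $S$. By (11), the law of $\tilde\omega=(\tilde X,Y,Y')$ is at most $K^2$ times the law of $\omega$.

By (10), the partial sums of $f(\omega)=\rho(X_0,Y_0)-\rho(X_0,Y_0')$ are bounded in $L^1$. Lemma 8 gives $f=u\circ S-u$, and this identity holds almost surely along the orbits of both $\omega$ and $\tilde\omega$. Put

$$
H(y)=\rho_W(\tilde X,y)-\rho_W(X,y).
$$

Summing over $[-m,m-1]\supset W$ and subtracting, we find that

$$
H(Y)-H(Y')=\big[u(S^m\tilde\omega)-u(S^m\omega)\big]-\big[u(S^{-m}\tilde\omega)-u(S^{-m}\omega)\big].
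$$

Given $\gamma>0$, choose $u_\gamma$ depending on finitely many coordinates such that $|u(\omega)-u_\gamma(\omega)|\le\gamma$ with probability at least $1-\gamma$. For large $m$ we have $u_\gamma(S^{\pm m}\tilde\omega)=u_\gamma(S^{\pm m}\omega)$. Each bracket then exceeds $2\gamma$ in absolute value with probability at most $(1+K^2)\gamma$. Since $\gamma$ is arbitrary, $H(Y)=H(Y')$ almost surely.

Thus, given $(X,\tilde X)$, the function $H$ is almost surely constant under $\kappa(\cdot\mid X)$. By (11) it equals the same constant under $\kappa(\cdot\mid\tilde X)$. Exchanging $X$ and $\tilde X$ changes the sign of $H$, so

$$
\mathbb E\int H\,d\kappa(\cdot\mid X)=\mathbb E\int H\,d\kappa(\cdot\mid\tilde X)=-\mathbb E\int H\,d\kappa(\cdot\mid X).
$$

Hence $\mathbb EH(Y)=0$, that is, $\mathbb E\rho_W(\tilde X,Y)=D|W|$.

*Step 4: conclusion.* Let $\psi(r)<1$, and let $k\in W$ be at distance at least $r$ from $W^c$. Apply the lower mixing bound on each side of $k$, and the upper bound across $W$. This shows that the conditional law of $X_k$ given $X_{W^c}$ is at least

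$$
c_r=\frac{(1-\psi(r))^2}{1+\psi(r)}
$$

times the law of $X_0$. Since $\tilde X$ and $Y$ are conditionally independent given $X_{W^c}$, it follows that $\mathbb E\rho(\tilde X_k,Y_k)\ge c_rD_{\max}$. Therefore

$$
D|W|\ge(|W|-2r)\,c_rD_{\max}.
$$

Let $|W|\to\infty$ and then $r\to\infty$. ∎

*Proof of Lemma 5.* Given $X$, draw independently for each $\lambda\in\Lambda_n$ a word $Y^\lambda$ such that $(X,Y^\lambda)\sim\pi_{[1,n]}^\lambda$. Put $\tau^\lambda=\rho_{[1,n]}(X,Y^\lambda)$.

Apply Markov's inequality to the bounds in Lemmas 2 and 3, and take a union bound over $O(n^2)$ events. We obtain $b_n=C\log n$ and an event $E_n$ of probability at least $1-1/n$ on which the following three statements hold. They hold simultaneously for all slopes in $\Lambda_n$, all $0\le r\le n$, and all $I$ of the form $[1,r]$ or $[r+1,n]$:

$$
-\log Q_{[1,n]}^\lambda\big\{y:\rho_I(X,y)\le\rho_I(X,Y^\lambda)+1\big\}\le\xi_I^\lambda-\lambda\rho_I(X,Y^\lambda)+b_n, \tag{12}
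$$

$$
j_n^{\lambda'}-j_n^\lambda\le(\lambda'-\lambda)(\tau^\lambda-nD)+b_n, \tag{13}
$$

$$
\xi_{[1,r]}^\lambda+\xi_{[r+1,n]}^{\lambda+1/n}\le\xi_n^\lambda+b_n. \tag{14}
$$

For $\eta\in(0,\eta_0]$ write $\eta_n=\lfloor n\eta\rfloor/n$. By (7) and Theorem 2, the two variables $j_n-j_n^{\lambda^*\pm\eta_n}$ have means at least $2c_\eta n$ for some $c_\eta>0$ and all large $n$. By Theorem 1 their variances are $O(n)$. Hence, with probability $1-O(1/n)$,

$$
j_n-j_n^{\lambda^*\pm\eta_n}\ge c_\eta n. \tag{15}
$$

Work on the intersection of $E_n$ and (15), with $\eta=\eta_0$. Apply (13) with $\lambda'=\lambda^*$ and $\lambda=\lambda^*\pm\eta_n$. For large $n$ it gives

$$
\tau^{\lambda^*-\eta_n}>nD,\qquad\tau^{\lambda^*+\eta_n}<nD-2.
$$

So there are neighbouring slopes with $\tau^\lambda>nD-2\ge\tau^{\lambda+1/n}$. Consider the hybrid distortions

$$
t_r=\rho_{[1,r]}(X,Y^\lambda)+\rho_{[r+1,n]}(X,Y^{\lambda+1/n}).
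$$

They satisfy $t_0\le nD-2<t_n$ and $|t_{r+1}-t_r|\le1$. Hence $nD-3<t_r\le nD-2$ for some $r$.

The pair $(\lambda,r)$ has probability at least $1/(Cn^2)$ in Procedure 2. Suppose that the first part of the hybrid word lies in the set in (12) for $([1,r],\lambda)$, and the second part lies in the set for $([r+1,n],\lambda+1/n)$. Then the total distortion is at most $t_r+2\le nD$. The two parts are independent, so (12) and (14) give

$$
-\log\bar Q_n(B_n(X))\le\log(Cn^2)+\xi_n^\lambda-\lambda t_r+3b_n\le j_n^\lambda+C\log n .
$$

Since $j_n^\lambda\le J_n$, the lemma follows. ∎

*Proof of Lemma 6.* Write $g(s)=j_n^{\lambda^*+s}-j_n$, and work on $E_n$. Let $\lambda^*+s$ and $\lambda^*+u$ belong to $\Lambda_n$, with $u/s\ge1$. Apply (13) at $\lambda=\lambda^*+s$, once with $\lambda'=\lambda^*+u$ and once with $\lambda'=\lambda^*$. Adding $(u-s)/s$ times the second inequality to the first eliminates $\tau^\lambda$ and gives

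$$
g(u)\le(u/s)\{g(s)+b_n\}. \tag{16}
$$

Fix $\eta\in(0,\eta_0]$. On the event (15), taking $s=\pm\eta_n$ in (16) shows that $g(u)\le0$ whenever $|u|\ge\eta_n$ and $n$ is large.

For $0<|u|<\eta_n$, choose $s$ in the set $\mathcal S=\{\pm2^i/n:\ i\ge0,\ 2^i\le n\eta\}$ with $1\le u/s<2$. Then (16) shows that, with probability tending to one,

$$
0\le J_n-j_n\le2b_n+2\sum_{s\in\mathcal S}\max\{g(s),0\}.
$$

Since $\lambda^*$ maximises $F(\lambda)-\lambda D$, (7) gives $\mathbb Eg(s)\le\log C_0$. Part 3 of Theorem 1 gives $\mathrm{sd}(g(s))\le C(n|s|)^{1/2}$ for $s\in\mathcal S$. The expectation of the last sum is therefore at most

$$
C\sum_{2^i\le n\eta}2^{i/2}\le C\sqrt{n\eta},
$$

with $C$ independent of $\eta$. For every $\gamma>0$, Markov's inequality now gives

$$
\limsup_{n\to\infty}P\big(J_n-j_n>\gamma\sqrt n\big)\le C\sqrt\eta/\gamma .
$$

Letting $\eta\to0$ completes the proof. ∎
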